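\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\msection}[1]{\vspace{6pt}\paragraph{#1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\thetaml}{\theta_\mathrm{ml}}
\newcommand{\thetatr}{\theta_\mathrm{tr}}

\begin{document}

\title{Beyond stationary points: the sampling distribution of the global maximum-likelihood estimator, with guaranteed accuracy at any signal strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semianalytical formulas for the sampling distribution of the maximum-likelihood estimator count stationary points of the likelihood, so they can err by exponentially large factors when peaks compete. Exact formulas for the global maximum are known, but they nest a search over all templates inside an integral over all noises. Here I show how to compute the exact density to relative error $\epsilon$ at any signal-to-noise ratio $\rho$, including in the far tails, at secondary peaks, and on the boundary of parameter space. For an analytic, identifiable $d$-parameter waveform family and $\rho\ge1$, it suffices to compute the inner products among $O(\log^d(\rho/\epsilon))$ templates, once for all true parameters. Each value of the density then costs $\epsilon^{-2}$ times a power of $\log(\rho/\epsilon)$ operations, whatever the length of the data. This number of templates is optimal up to a constant factor. The proof rests on an explicit inequality that converts waveform errors into relative errors of the density.
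\end{abstract}

\maketitle

Forecasts of gravitational-wave (GW) parameter estimation usually rely on the Fisher matrix \cite{CF}. At moderate signal-to-noise ratio (SNR) this can fail \cite{V08,Rod}, both because the signal family is curved and because noise can lift a secondary peak of the likelihood above the primary one \cite{BD}. Direct simulation captures both effects. However, each trial needs a global search, and the number of trials needed to resolve the tails grows exponentially with the squared SNR.

Vallisneri \cite{V11} proposed to fix a candidate value of the maximum-likelihood (ML) estimator, and to integrate over the noises that make the likelihood stationary there. This takes about $d^4/8$ long inner products per candidate, for $d$ parameters; see Ref.~\cite{SK} for an application. The result is the expected density of \emph{stationary points}. It includes secondary maxima, as Ref.~\cite{V11} remarks, and also saddles and minima. It is therefore an upper bound on the density of the ML estimator, and the examples at the end of this Letter show that it can be very loose.

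Statisticians have studied the same problem. P\'azman \cite{Paz} gave a closely related approximation under a curvature bound. Skovgaard \cite{Sk85} and Jensen and Wood \cite{JW} proved that approximations of this kind have exponentially small error at large sample size, in a neighborhood of the true parameters. Skovgaard \cite{Sk90} and Hillier and Armstrong \cite{HA} gave exact expressions, in which the requirement of global optimality remains inside a conditional probability or a surface integral. Algorithms with guaranteed relative error exist for a different quantity, the probability that a Gaussian field exceeds a high level \cite{ABL}. I know of no method with such a guarantee for the density of the \emph{location} of the maximum, valid throughout parameter space and at all SNRs.

In this Letter I give one, bound its cost, and prove that its number of waveform evaluations is of optimal order. The method compresses the waveform family, as is common in GW analysis \cite{Field,Cannon}. The difficulty is that the density may be exponentially small in the squared SNR, so that an ordinary additive error bound says nothing about it. I show that compression preserves the density in ratio.

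\msection{Mapping the distribution of the global maximum}

We work with whitened data $s=\mu+n/\rho\in\mathbb{R}^N$, where $n$ is standard normal and $(\cdot,\cdot)$ is the Euclidean product. If the true signal $\mu$ has unit norm, $\rho$ is the SNR. Usually $\mu=h(\thetatr)$, but we also allow signals outside the template family $h$. The parameter space $\Theta$ is a product of $d$ factors, each either $[-1,1]$ or a circle of length $2\pi$. Differences $t-\theta$ are taken along a shortest segment. The estimator $\thetaml$ minimizes $|s-h(t)|$ over all $t\in\Theta$.

Write $\partial_v$ for the derivative along $v\in\mathbb{R}^d$. We call $\theta$ \emph{$S$-regular} if
\begin{equation}
|h(t)-h(\theta)|\ge |t-\theta|/S,\qquad |\partial_vh(\theta)|\ge|v|/S
\label{eq:reg}
\end{equation}
for all $t$ and $v$. This holds for some $S$ whenever the Fisher matrix at $\theta$ is nonsingular and no other parameter gives the same waveform. If that is so at every $\theta$, then by compactness one $S$ serves for all of $\Theta$.

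Fix a regular $\theta$. Call a coordinate \emph{pinned} if it sits at an end of its interval, and \emph{free} otherwise. The $d_0$ free coordinates range over a face of $\Theta$; in the interior, $d_0=d$. Let $Q$ project onto the span of the free derivatives $\partial_ih(\theta)$, and let $P=1-Q$. Put $\Delta=\mu-h(\theta)$ and $\delta h(t)=h(t)-h(\theta)$.

The likelihood is stationary along the face exactly when the residual $y=s-h(\theta)$ satisfies $Qy=0$. For such $y$ define
\begin{align}
\psi_y(t)&=\tfrac12|\delta h(t)|^2-(y,\delta h(t)),\\
H_{ij}(y)&=F_{ij}-(y,\partial_{ij}h(\theta)),
\end{align}
where $F_{ij}=(\partial_ih,\partial_jh)$ and $i,j$ are free. Thus $\rho^2\psi_y(t)$ is the log-likelihood by which $\theta$ beats $t$, and $H$ is the Hessian of $\psi_y$ at $\theta$. We measure how decisively $\theta$ wins by the \emph{margin}
\begin{equation}
\begin{aligned}
M(y)&=\inf_{t\ne\theta}\psi_y(t)/w(t),\\
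w(t)&=\tfrac12|t-\theta|^2+\sum_{i\ \mathrm{pinned}}|t_i-\theta_i|.
\end{aligned}
\end{equation}
The point $\theta$ is a global maximum of the likelihood if and only if $M(y)\ge0$. Letting $t\to\theta$ along the face shows that $M(y)\ge u$ implies $H(y)\succeq uI$.

Now set $y=P(\Delta+n/\rho)$ and
\begin{equation}
f(u)=\E\bigl[\det(H(y)-uI)\,\mathbf{1}\{M(y)\ge u\}\bigr].
\label{eq:f}
\end{equation}
The density of $\thetaml$ with respect to volume on the face is
\begin{equation}
p(\theta)=\Bigl(\frac{\rho^2}{2\pi}\Bigr)^{d_0/2}\,
\frac{e^{-\rho^2|Q\Delta|^2/2}}{\sqrt{\det F}}\;f(0).
\label{eq:master}
\end{equation}
At a vertex, empty determinants equal 1 and $p$ is a point mass.

Equation \eqref{eq:master} is classical in substance \cite{Sk90,HA}, and its derivation is short. Parametrize the data as $s=h(\theta)+y^aE_a(\theta)$, with $E_a$ a local orthonormal frame normal to the free derivatives. Since $(\partial_iE_a,\partial_jh)=-(E_a,\partial_{ij}h)$, the Jacobian is $|\det H|/\sqrt{\det F}$. Almost every $s$ has a unique nearest point in $h(\Theta)$, because the distance to that set is differentiable almost everywhere. Restricting to $M\ge0$ therefore counts almost every $s$ with a regular estimate on this face exactly once. Splitting $|s-\mu|^2=|Q\Delta|^2+|y-P\Delta|^2$ in the Gaussian density gives Eq.~\eqref{eq:master}, which we take as the pointwise definition of $p$. The master integral of Ref.~\cite{V11} results from dropping the indicator and replacing $\det H$ by $|\det H|$.

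For the main result we assume that the waveforms are analytic. Fix $R>1$ and $S\ge2$. Enlarge each interval to the complex ellipse with foci $\pm1$ and semiaxes summing to $R$, and each circle to the strip $|\mathrm{Im}\,t_i|<\log R$. We assume that $h$ is holomorphic with $|h|\le S$ on the product of these regions, and that $|\mu|\le S$. Real arithmetic, comparisons, elementary functions, and random numbers count as one operation each. Implied constants, and constants named $c$ or $C$, depend only on $d$ and $R$.

\medskip\noindent\textbf{Theorem 1.} {\itshape Let $\rho>0$, $0<\epsilon<1/2$, and $\ell=\log[S(\rho+1/\rho)/\epsilon]$.

(a) There is a grid of $m=O(\ell^d)$ points $t_a$ such that the products $(h(t_a),h(t_b))$ and $(\mu,h(t_a))$ determine a function $\tilde p$ with
\[
e^{-\epsilon}\le \tilde p(\theta)/p(\theta)\le e^{\epsilon}
\]
at every $S$-regular $\theta$. If $\mu=h(\thetatr)$, the products $(h(t_a),h(t_b))$ suffice for every $\thetatr$.

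(b) From these numbers, a randomized algorithm computes $\tilde p(\theta)$ at any such $\theta$ to relative error $\epsilon$, with probability at least $2/3$, in $\epsilon^{-2}\ell^{O(d)}$ operations.

(c) Let $\Theta=[-1,1]^d$, $N\ge d$, $S\ge\sqrt d\,R+1$, and $\rho/\epsilon\ge C$. Consider any deterministic procedure that adaptively evaluates $h$ or its partial derivatives, and then outputs a function within a factor $e^{\epsilon}$ of $p$ on the interior of $\Theta$. If it succeeds for every everywhere $S$-regular family obeying our assumptions, with $\mu=h(0)$, then it makes at least $c\log^d(\rho/\epsilon)$ evaluations on one of them.}

\medskip
For fixed $S$ and $\rho\ge1$, parts (a) and (c) match. None of the bounds depends on $N$, and taking the median of repeated runs makes the failure probability in (b) exponentially small.

\msection{Stability under waveform errors}

The key step does not need analyticity. For a scalar or vector function $\phi$ on $\Theta$, let $\|\phi\|$ be the supremum of $|\partial_v^j\phi(t)|$ over $t$, unit $v$, and $j=0,1,2$. We measure a waveform error $e$ by its typical overlap with noise,
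\begin{equation}
\|e\|_*=\sqrt{\pi/2}\;\E\,\|(n,e)\|.
\end{equation}
Since $\E|(n,a)|=\sqrt{2/\pi}\,|a|$ for any vector $a$, we have $\|e\|\le\|e\|_*$. Below, a tilde marks quantities built from a second family $g$ and signal $\tilde\mu$.

\medskip\noindent\textbf{Theorem 2.} {\itshape Let $S\ge2$. Let $h$ and $g$ be $C^2$ families, both $S$-regular at $\theta$, with $\|h\|,\|g\|,|\mu|,|\tilde\mu|\le S$. Suppose that $g$ takes values in a subspace $W$ of dimension $k$, and that $\|h-g\|_*$ and $|\mu-\tilde\mu|$ are at most $\eta\in(0,1)$. Put
\begin{gather*}
A=\frac{11kS^5}{\min(\rho,1)},\qquad \Lambda=3\rho^2S^2+2k\log A,\\
L=\Lambda+\log(1/\eta),\qquad \omega=\sqrt d\,S^6\eta L^{3/2}/\rho .
\end{gather*}
If $650\,\omega\le1/2$, then}
\begin{equation}
|\log p(\theta)-\log\tilde p(\theta)|\le650\,\omega .
\label{eq:stab}
\end{equation}

The proof shows that a waveform error acts like a small shift of the threshold $u$ in Eq.~\eqref{eq:f}, and that such a shift changes $\tilde f$ by a factor close to 1. We use throughout that $k\ge d$, $\Lambda\ge11k$, and $|\Delta|,|\tilde\Delta|\le2S$.

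\emph{Step 1: the margins are close.} Let $e=h-g$. A unit vector in the range of $\tilde Q$ has the form $\partial_vg(\theta)$ with $v$ free and $|v|\le S$, and $|P\partial_vg|=|P\partial_ve|\le\eta S$. The same holds with the families exchanged. Since $\tilde Q-Q=P\tilde Q-Q\tilde P$, the operator norm of $Q-\tilde Q$ is at most $2\eta S$.

Let $\Pi$ project onto the sum of $W$ and the range of $Q$, which has dimension at most $2k$. Let $X=\|(n,e)\|$. Build $y$ and $\tilde y$ from the same $n$. Then
\[
\tilde y-y=P(\tilde\Delta-\Delta)+(Q-\tilde Q)(\tilde\Delta+\Pi n/\rho),
\]
so $|y-\tilde y|\le2\eta+2\eta S(2S+|\Pi n|/\rho)$. The difference $\chi=\psi_y-\tilde\psi_{\tilde y}$ is
\[
\chi=\tfrac12(\delta e,\delta h+\delta g)-(y,\delta e)-(y-\tilde y,\delta g).
\]
Along unit directions, the first and second derivatives of these three terms are bounded respectively by
\[
6\eta S,\qquad 2\eta S+(X+\eta|\Pi n|)/\rho,\qquad S|y-\tilde y|.
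\]
The sum is at most $7\eta S^2(S+\xi/\rho)$, where $\xi=|\Pi n|+X/\eta$.

The function $\xi(n)$ is 2-Lipschitz, with mean at most $\sqrt{2k}+1$. By Gaussian concentration \cite{BLM}, $\xi\le\sqrt{2k}+1+4\sqrt L$ except with probability $e^{-2L}$. Also $\rho S+\sqrt{2k}+1\le\frac32\sqrt L$. Outside the exceptional event, the derivatives of $\chi$ are therefore at most
\begin{equation}
\zeta=40\,\eta S^2\sqrt L/\rho .
\end{equation}
Both $\chi$ and its free first derivatives vanish at $\theta$, so Taylor's theorem gives $|\chi|\le\zeta w$. Hence, outside that event,
\begin{equation}
|M-\tilde M|\le\zeta,\qquad -\zeta I\preceq H-\tilde H\preceq\zeta I .
\label{eq:close}
\end{equation}

\emph{Step 2: crude bounds on the integrals.} The quantities $\tilde M$ and $\tilde H$ depend only on the projection $z$ of $\tilde y$ onto $W$. This is a Gaussian vector in the $(k-d_0)$-dimensional space $\tilde PW$, with covariance $\rho^{-2}I$ and a mean $b$ that satisfies $|b|\le2S$. Put
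\[
u_0=1/(16\sqrt d\,S^4),\qquad r_0=2u_0/S.
\]
Choose $z_0$ in the span of all the $\partial_ig(\theta)$ so that its product with each free derivative is $0$, and its product with each inward pinned derivative is $-4u_0$. Then $z_0\in\tilde PW$, and Eq.~\eqref{eq:reg} gives $|z_0|\le4u_0\sqrt d\,S=1/(4S^3)$.

Let $\mathcal B$ be the ball of radius $r_0$ about $z_0$ in $\tilde PW$. For $z\in\mathcal B$ we have $|z|\le1/(2S^3)$. Expanding $(z,\delta g)$ to first order with remainder gives
\begin{align*}
\tilde\psi_z(t)\ge{}&\tfrac12(S^{-2}-S|z|)\,|t-\theta|^2\\
&+(4u_0-r_0S)\sum_{i\ \mathrm{pinned}}|t_i-\theta_i|\;\ge\;2u_0w(t).
\end{align*}
Thus $\tilde M\ge2u_0$ and $\tilde H\succeq2u_0I$ on $\mathcal B$. This ball contains a cube of side $2r_0/\sqrt k$, on which $|z-b|^2/2\le3S^2$. Both $u_0$ and $2r_0\rho/\sqrt{2\pi k}$ are at least $1/A$, so
\begin{equation}
\tilde f(u_0)\ge A^{-k}e^{-3\rho^2S^2}=A^ke^{-\Lambda}.
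\label{eq:low}
\end{equation}

In the other direction, let $u\ge0$. By the arithmetic--geometric mean inequality, the integrand of Eq.~\eqref{eq:f} is at most $|\mathrm{tr}\,H/d_0|^{d_0}$, or 1 if $d_0=0$. The variable $\mathrm{tr}\,H/d_0$ is normal, with mean at most $3S^2$ in modulus and standard deviation at most $S/\rho$. For either family, the root mean square of the integrand is therefore at most
\begin{equation}
(3S^2+\sqrt{2d}\,S/\rho)^{d_0}\le A^k.
\label{eq:up}
\end{equation}
Since $\tilde f$ is nonincreasing, we obtain
\begin{equation}
\tilde f(u_0)\le\tilde f(0)\le A^k\le e^\Lambda\tilde f(u_0).
\label{eq:chain}
\end{equation}

\emph{Step 3: shifting the threshold.} The margin $\tilde M$ is an infimum of affine functions of $z$, so the set $\{(u,z):\tilde M(z)\ge u\}$ is convex. On this set $\tilde H(z)-uI$ is affine and positive semidefinite, so its determinant is log-concave. The Gaussian weight is log-concave too. Pr\'ekopa's theorem \cite{Pre}, that marginals of log-concave functions are log-concave, shows that $\log\tilde f(u)$ is concave. (Log-concave measures on Voronoi cells appear in proofs of Gromov's waist theorem \cite{AK}, and log-concavity in a threshold is used for Gaussian extremes in Ref.~\cite{HN}.)

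Let $x=\Lambda\zeta/u_0$. Then $x\le640\,\omega<1/2$, and in particular $\zeta\le u_0$. By Eq.~\eqref{eq:chain}, $\log\tilde f$ falls by at most $\Lambda$ between $0$ and $u_0$. Concavity then gives
\begin{equation}
\tilde f(\zeta)\ge e^{-x}\tilde f(0),\qquad \tilde f(-\zeta)\le e^{x}\tilde f(0).
\label{eq:shift}
\end{equation}

\emph{Step 4: comparison.} Suppose Eq.~\eqref{eq:close} holds. Then $M\ge0$ implies $\tilde M\ge-\zeta$ and $0\preceq H\preceq\tilde H+\zeta I$. Likewise, $\tilde M\ge\zeta$ implies $M\ge0$ and $0\preceq\tilde H-\zeta I\preceq H$. By Cauchy--Schwarz and Eqs.~\eqref{eq:up} and \eqref{eq:chain}, the exceptional event contributes at most $A^ke^{-L}\le\eta\tilde f(0)$ to $f(0)$ or to $\tilde f(\zeta)$. Hence
\[
\tilde f(\zeta)-\eta\tilde f(0)\le f(0)\le\tilde f(-\zeta)+\eta\tilde f(0).
\]
We have $\omega\ge\sqrt3\,S^7\eta L$, so $\eta<10^{-3}$. With Eq.~\eqref{eq:shift}, this yields $|\log f(0)-\log\tilde f(0)|\le x+2\eta$.

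It remains to compare the prefactors in Eq.~\eqref{eq:master}. The norms $|\partial_vh(\theta)|$ and $|\partial_vg(\theta)|$ agree within a factor $1+\eta S$, so $\log\sqrt{\det F}$ changes by at most $d\eta S$. Since $|Q\Delta-\tilde Q\tilde\Delta|\le2\eta+4\eta S^2$, the exponent changes by at most $9\rho^2\eta S^3$. Finally,
\[
2\eta+d\eta S+9\rho^2\eta S^3\le5\eta SL\le\omega .
\]
The total is at most $641\,\omega$, which proves Theorem 2.

\msection{Evaluating the exact density}

To prove Theorem 1(a), let $g$ be the tensor-product interpolant of $h$ of degree $\nu$ in each variable. We use $\nu+1$ Chebyshev points on each interval and $2\nu+1$ equally spaced points on each circle. The values of $g$ lie in the span $W$ of the $m\le(2\nu+1)^d$ node templates.

We need three standard facts \cite{Tre}. First, in the Chebyshev--Fourier expansion $h=\sum_jc_jT_j$, with multi-degree $j$ and $|j|=\sum_ij_i$, Cauchy's estimate gives $|c_j|\le2^dSR^{-|j|}$. Second, Markov's inequality gives $\|T_j\|\le C(1+|j|)^4$. Third, interpolation preserves $T_j$ if all $j_i\le\nu$, and otherwise sends it to zero or, up to sign, to one basis function of no higher degree. Since $\|c_jT_j\|_*=|c_j|\,\|T_j\|$, summing over $j$ gives
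\begin{equation}
\|h\|\le CS,\qquad \|h-g\|_*\le\eta\equiv CSe^{-c\nu}.
\end{equation}

Take $\tilde\mu=g(\thetatr)$ if $\mu=h(\thetatr)$, and $\tilde\mu=\mu$ otherwise. Once $\eta\le1/(2S)$, the family $g$ is $2S$-regular wherever $h$ is $S$-regular. Theorem 2 then applies with $S$ replaced by a constant multiple, which we also call $S$ in the rest of this section. Since $k\le m$, we have
\[
\omega\le e^{O(\ell)}\,\nu^{3(d+1)/2}\,e^{-c\nu},
\]
so a degree $\nu=O(\ell)$ makes $650\,\omega\le\epsilon$. The density $\tilde p$ depends only on the geometry of $g$ within $W$ and on the projection of $\tilde\mu$ onto $W$. The stated inner products determine both, which proves (a).

For (b), factor the matrix of inner products to obtain orthonormal coordinates on $W$, in $O(m^3)$ operations. The prefactor in Eq.~\eqref{eq:master} is then explicit. If $k=d_0$ there is nothing to integrate. Otherwise
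\begin{equation}
\begin{aligned}
\tilde f(0)&=\Bigl(\frac{\rho^2}{2\pi}\Bigr)^{(k-d_0)/2}\int_{\tilde PW}e^{-V(z)}\,\mathrm dz,\\
V(z)&=\tfrac12\rho^2|z-b|^2-\log\det\tilde H(z),
\end{aligned}
\end{equation}
with $V=+\infty$ where $\tilde M<0$. The function $V$ is $\rho^2$-strongly convex, however many peaks the likelihood has. We use three known algorithms.

(i) Whether $J$ polynomial equations and inequalities of degree at most $D$ in $q$ real variables have a solution can be decided in $(JD)^{O(q)}$ operations \cite{Ren}.

(ii) Suppose a convex body is given by a membership test and by known inner and outer balls. A linear function can then be minimized over it, with high probability, at a cost polynomial in the dimension and in the logarithms of the radii and the accuracy \cite{LSV}. An output slightly outside the body is repaired by moving it toward the center of the inner ball.

(iii) Suppose a convex $V$ can be evaluated, and we know a ball of radius $r_-$ inside a sublevel set of probability at most $1/8$ under the density proportional to $e^{-V}$. Suppose the mean squared distance from its center is at most $r_+^2$. Then $\int e^{-V}$ can be estimated to relative error $\epsilon$ with probability $3/4$. The cost is $\epsilon^{-2}$ times a polynomial in the dimension, $\log(r_+/r_-)$, and $\log(1/\epsilon)$ \cite{LV,KV}.

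To evaluate $V$ we must decide whether $\tilde\psi_z(t)<0$ somewhere on $\Theta$. Represent each angle by its cosine and sine. Then $\tilde\psi_z$ is a polynomial of degree at most $2d\nu$ in at most $2d$ variables, subject to $d$ constraints. By (i), each evaluation of $V$ costs $\ell^{O(d)}$ operations.

Next we construct the ball required by (iii). Let $V_*=V(z_*)$ be the minimum of $V$. Step 2 gives
\[
V\le V_0\equiv3\rho^2S^2+d\log(1/u_0)\quad\text{on }\mathcal B.
\]
Everywhere, we have
\[
V(z)\ge\tfrac12\rho^2|z-b|^2-d\log(3S^2+S|z-b|).
\]
Hence $V_0-V_*\le K$ for a known $K=e^{O(\ell)}$, which we take to be at least 1. Moreover, the convex body $\{(z,a):V(z)\le a\le V_0+2\}$ has known inner and outer radii $e^{\mp O(\ell)}$. For $\tau=e^{-O(\ell)}\le1$, algorithm (ii) therefore finds $z_1$ with $V(z_1)\le V_*+\tau$. By convexity, $V\le V_*+2\tau$ on the ball
\[
\mathcal B'=(1-\tau/K)\,z_1+(\tau/K)\,\mathcal B .
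\]

The same contraction about $z_*$ shows that $\{V\le V_*+1\}$ contains a ball of radius $r_1=r_0/K$. By strong convexity, $\{V\le V_*+2\tau\}$ lies within $2\sqrt\tau/\rho$ of $z_*$. Take $\tau=\min\{1,(\rho r_1/50)^2\}$. Comparing the volumes of these two balls shows that $\{V\le V_*+2\tau\}$ has probability below $1/8$.

Last, $V(z)-\rho^2|z-z_*|^2/2$ is nondecreasing along rays from $z_*$, so the mean of $|z-z_*|^2$ is at most $k/\rho^2$. Thus (iii) applies to $\mathcal B'$ with $\log(r_+/r_-)=O(\ell)$. The dimension is $O(\ell^d)$, and (b) follows.

\msection{A matching lower bound}

For (c) we construct two families that the procedure cannot distinguish, a standard device in information-based complexity \cite{TWW}. Run the procedure on $h_0(t)=t$, embedded in $\mathbb R^N$. Suppose it makes $m$ evaluations, and let $\nu=\lfloor m^{1/d}\rfloor$.

The polynomials $q=t_1(1-t_1^2)\,\Phi(t)$, with $\Phi$ of degree at most $\nu$ in each variable, form a space of dimension $(\nu+1)^d>m$. So all $m$ evaluations vanish on some such $q$ with $\max_\Theta|q|=1$. The Bernstein and Markov inequalities give $|q|\le R^{d(\nu+3)}$ on the complex region, and $|\nabla q|\le\sqrt d\,(\nu+3)^2$ on $\Theta$. Choose $\beta=e^{-C(\nu+1)}$ so that these bounds become at most $1$ and $1/2$ after multiplication by $\beta$. Define
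\[
h_1(t)=(t_1+\beta q(t),\,t_2,\dots,t_d).
\]

Both families satisfy the hypotheses, with $\mu=0$, and the procedure gives the same output for both. Their densities $p_0$ and $p_1$ must therefore agree within a factor $e^{2\epsilon}$. The map $h_1$ is a diffeomorphism of the cube that fixes the planes $t_1=0,\pm1$. In the interior,
\[
p_0(t)\propto e^{-\rho^2|t|^2/2},\qquad p_1(t)=p_0(h_1(t))\,(1+\beta\,\partial_1q).
\]

Take an interior point $t$ with $|q(t)|\ge1/2$. Assume $t_1>0$; the other case is symmetric. Integrate both densities along the first coordinate from $t_1$ to 1. With $\Psi(a)=\int_a^1e^{-\rho^2u^2/2}\,\mathrm du$, this gives
\[
\bigl|\log\Psi(t_1+\beta q(t))-\log\Psi(t_1)\bigr|\le2\epsilon .
\]
For $0\le a<1$ we have $\Psi(a)\le e^{-\rho^2a^2/2}\sqrt{\pi/2}/\rho$, and so $-(\log\Psi)'\ge\rho\sqrt{2/\pi}$. It follows that $\rho\beta\le6\epsilon$, that is,
\[
C(m^{1/d}+1)\ge\log(\rho/6\epsilon).
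\]
This completes the proof of Theorem 1.

\msection{Fisher-matrix limit}

If $h$ is linear and $\theta$ is interior, then $(y,\delta h)=0$, so $H=F$, $M>0$, and $f(0)=\det F$. For $\mu=h(\thetatr)$, Eq.~\eqref{eq:master} becomes the normal density centered at $\thetatr$ with covariance $(\rho^2F)^{-1}$.

This limit also tests Theorem 2. For fixed $S$ and $k$, and $\rho^2\ge1+\log(1/\eta)$, the bound \eqref{eq:stab} is of order $\eta\rho^2$. For $h(t)=t$, $g(t)=(1+\eta)t$, and $\mu=\tilde\mu=0$, the exact answer is
\[
\log(p/\tilde p)=(\eta+\eta^2/2)\,\rho^2\theta^2-\log(1+\eta).
\]
The order $\eta\rho^2$ therefore cannot be improved.

\msection{Toy models}

Consider the circle $h(\theta)=(\cos\theta,\sin\theta)$ used as an illustration in Ref.~\cite{V11}, with $\thetatr=0$. Here $H=\cos\theta+Z/\rho$ with $Z$ standard normal, and $\psi_y(t)=H\,[1-\cos(t-\theta)]$. Equation \eqref{eq:master} gives
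\begin{equation}
p(\theta)=\frac{\rho}{\sqrt{2\pi}}\,e^{-\rho^2\sin^2\theta/2}\;\E\max(H,0).
\end{equation}
The stationary-point integral has $|H|$ in place of $\max(H,0)$, so it equals $p(\theta)+p(\theta+\pi)$. Its total mass is 2 at every SNR, and it gives the antipode the same weight as the true value.

Requiring $H\succeq0$ repairs this example, but it is not enough in general. Suppose the noiseless likelihood has a nondegenerate, strictly lower secondary maximum at a regular interior point $\theta$. There $Q\Delta=0$ and $H(\Delta)\succ0$. As $\rho\to\infty$, the density of local maxima at $\theta$ therefore grows like $\rho^d$. On the other hand, $\psi_\Delta(t)<0$ for some $t$. The variable $\psi_y(t)$ is normal, with this negative mean and variance $O(\rho^{-2})$. Cauchy--Schwarz then shows that the true density $p(\theta)$ decays exponentially in $\rho^2$. At such a point the local formulas are too large by an exponential factor, and direct simulation needs exponentially many trials. Theorem 1 gives $p(\theta)$ to any fixed relative accuracy at a cost polynomial in $\log\rho$.

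\msection{Conclusions}

I have shown that the density of the global ML estimator in additive Gaussian noise can be computed with guaranteed relative error at any SNR, from a number of templates of optimal order. The long inner products are computed once, and serve for every candidate estimate and every true parameter. When all points are regular, the guarantee in Theorem 1(a) passes by integration to the probability of every event and to the mean of every nonnegative function of $\thetaml$. Theorem 2 also supplies an accuracy requirement for any reduced waveform model that is used to predict estimation errors.

The results have limits. The cost is exponential in $d$, as Theorem 1(c) shows it must be for a map of this class of models. The constants grow as $R\to1$, and I have not optimized them. Part (b) prices one value of the density, so probabilities of regions need a further quadrature. Exactly degenerate points are excluded, although near-degeneracy enters the cost only through $\log S$. The analysis assumes exact arithmetic, and I report no numerical tests. Whether the method is fast in practice for realistic binary waveforms remains to be determined.

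\end{document}
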